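\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newenvironment{prf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\newcommand{\A}{\mathcal{A}}
\newcommand{\HCM}{\mathcal{H}_{\mathrm{CM}}}
\newcommand{\Hleft}{\mathcal{H}_{\mathrm{CM}}^{\mathrm{left}}}
\newcommand{\kD}{k[\mathrm{D}_0]}
\newcommand{\Ub}{U(\mathbf{b}_+)}
\newcommand{\D}{\Delta}
\newcommand{\e}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\tr}{\triangleright}
\newcommand{\tl}{\triangleleft}
\newcommand{\one}{{(1)}}
\newcommand{\two}{{(2)}}
\newcommand{\ob}{{\bar 1}}
\newcommand{\tb}{{\bar 2}}
\newcommand{\lrbicross}{\mathbin{\blacktriangleright\!\!\!\triangleleft}}
\newcommand{\rlbicross}{\mathbin{\triangleright\!\!\!\blacktriangleleft}}

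\begin{document}

\title{A short proof that the Connes-Moscovici Hopf algebra is a bicrossproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hadfield and Majid that, over any field of characteristic zero, the codimension one Connes-Moscovici Hopf algebra $\HCM$ is a bicrossproduct of the Fa\`a di Bruno Hopf algebra and the enveloping algebra of the $ax+b$ Lie algebra. The enveloping algebra lies in $\HCM$ as a right coideal. We obtain the coaction by projecting the coproduct, and read off its axioms and its compatibility with the action from the bialgebra axioms of $\HCM$. The existence of the Hopf structure and the identification of the Fa\`a di Bruno factor are proved along the way.
\end{abstract}

\section{The Connes-Moscovici Hopf algebra $\HCM$}

Connes and Moscovici \cite{cm} introduced a Hopf algebra of transverse symmetries for foliations of each codimension, in order to organise an index computation. Their model was G.~I.~Kac's construction of Hopf algebras from factorisations of groups, whose algebraic form is Majid's bicrossproduct \cite{majid}. In codimension one the factorisation is $\mathrm{Diff}^+(\mathbb{R})=\mathrm{B}_+\bowtie\mathrm{D}_0$. Here $\mathrm{B}_+$ consists of the increasing affine maps, and $\mathrm{D}_0$ of the diffeomorphisms with $\phi(0)=0$ and $\phi'(0)=1$.

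We use the right-handed convention of \cite{hm}. The ground field $k$ is any field of characteristic zero.

\begin{defn}
The algebra $\HCM$ has generators $X$, $Y$, $\delta_n$ $(n\geq1)$ and relations
\begin{equation}\label{rel}
[Y,X]=X,\quad [X,\delta_n]=\delta_{n+1},\quad [Y,\delta_n]=n\delta_n,\quad [\delta_m,\delta_n]=0 .
\end{equation}
Its Hopf structure is specified on $X,Y,\delta_1$, which already generate it, by
\begin{equation}\label{hopf}
\begin{gathered}
\D X=X\ot1+1\ot X+Y\ot\delta_1,\\
\D Y=Y\ot1+1\ot Y,\qquad \D\delta_1=\delta_1\ot1+1\ot\delta_1,\\
\e(X)=\e(Y)=\e(\delta_1)=0,\\
SX=Y\delta_1-X,\qquad SY=-Y,\qquad S\delta_1=-\delta_1 .
\end{gathered}
\end{equation}
\end{defn}

Let $\kD$ be the subalgebra generated by the $\delta_n$, and let $\mathbf{b}_+$ be the Lie algebra spanned by $X$ and $Y$. The main theorem of Hadfield and Majid \cite[Theorems 3.3 and 3.4]{hm} gives an explicit action of $\Ub$ on $\kD$ and an explicit coaction of $\kD$ on $\Ub$, and states that they are compatible and that
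\[
\HCM\cong\kD\lrbicross\Ub .
\]
We prove this, with the same action and coaction, as Theorem \ref{main}. The other topics of \cite{hm} (the dual bicrossproduct, deformations and differential calculi) are not considered here.

The decomposition is suggested in \cite{cm} and stated in the survey \cite{kr}. The proof in \cite{hm} prescribes the coaction on $X$ and $Y$ and extends it by a twisted product rule. One must then show that the extension is well defined, and carry the axioms from generators to products. Moscovici and Rangipour \cite{mr} gave a geometric proof, valid for all infinite primitive Lie pseudogroups, based on an action of the Hopf algebra on a crossed product by diffeomorphisms. Rangipour and S\"utl\"u \cite[Section 2.2]{rs} shortened the algebraic method by reducing it to conditions on the Lie algebra. Their reduction is again proved by extending the coaction and propagating the axioms inductively.

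Our proof starts from the inclusion
\[
\D(\Ub)\subseteq\Ub\ot\HCM ,
\]
which is visible in (\ref{hopf}). In \cite{hm} this restriction of $\D$ appears after the main theorem, as the Schr\"odinger coaction. We use it first, and define the required coaction by projecting its second factor onto $\kD$. There is then nothing to extend, and each axiom follows from a short identity valid for all elements at once.

Recovering a product decomposition from projections is an established idea, as in Radford's theorem \cite{radford} and the extension theory of \cite{ad}. The closest general statement is Bespalov and Drabant's characterisation of cross product bialgebras by two injections and two projections \cite[Section 2.1]{bd}; see also \cite{bct}. Our contribution is the observation that the inclusion above makes this method immediate for $\HCM$, and that it yields all the bicrossproduct axioms. We use no theorem from these papers. We assume only the standard facts on enveloping algebras and on cross products by derivations.

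\section{Preliminaries}

In this section we fix the definition of a bicrossproduct and prove two known facts: that $\HCM$ is a Hopf algebra, and that $\kD$ is the Fa\`a di Bruno Hopf algebra \cite{cm,fgb}.

\subsection{Bicrossproduct Hopf algebras}

Let $\A$ and $U$ be Hopf algebras, and write $\D_0$ for the coproduct of $U$. We use Sweedler notation without summation signs: $\D a=a_\one\ot a_\two$ and $\D_0u=u_\one\ot u_\two$. A left action $\tr$ of $U$ makes $\A$ a \emph{module algebra} if $u\tr(ab)=(u_\one\tr a)(u_\two\tr b)$ and $u\tr1=\e(u)1$. A right coaction $\D_Ru=u^\ob\ot u^\tb\in U\ot\A$ makes $U$ a \emph{comodule coalgebra} if
\begin{equation}\label{cc}
\e(u^\ob)u^\tb=\e(u)1,\qquad
(\D_0\ot\id)\D_Ru={u_\one}^\ob\ot{u_\two}^\ob\ot{u_\one}^\tb\,{u_\two}^\tb .
\end{equation}

\begin{defn}\label{bicross} {\rm\cite[Theorem 6.2.2]{majid}}
Such an action and coaction are compatible if, for all $a\in\A$ and $u,v\in U$,
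\begin{enumerate}
\item $\e(u\tr a)=\e(u)\e(a)$ and $\D(u\tr a)=({u_\one}^\ob\tr a_\one)\ot{u_\one}^\tb(u_\two\tr a_\two)$;
\item $\D_R1=1\ot1$ and $\D_R(uv)={u_\one}^\ob v^\ob\ot{u_\one}^\tb(u_\two\tr v^\tb)$;
\item ${u_\two}^\ob\ot(u_\one\tr a){u_\two}^\tb={u_\one}^\ob\ot{u_\one}^\tb(u_\two\tr a)$.
\end{enumerate}
The bicrossproduct $\A\lrbicross U$ is then the Hopf algebra on $\A\ot U$ with unit $1\ot1$, counit $\e\ot\e$, and
\begin{align}
(a\ot u)(b\ot v)&=a(u_\one\tr b)\ot u_\two v,\label{prod}\\
\D(a\ot u)&=(a_\one\ot{u_\one}^\ob)\ot(a_\two{u_\one}^\tb\ot u_\two).\label{coprod}
\end{align}
\end{defn}

\subsection{The Hopf structure of $\HCM$}

From now on $\A$ is the polynomial algebra $k[\delta_1,\delta_2,\ldots]$, and $U=\Ub$ with its usual cocommutative coproduct $\D_0$. The derivations of $\A$ given by
\[
X\tr\delta_n=\delta_{n+1},\qquad Y\tr\delta_n=n\delta_n
\]
satisfy $[Y,X]=X$, so they make $\A$ a left $U$-module algebra. The relations (\ref{rel}) are a presentation of the resulting cross product algebra, whose multiplication is (\ref{prod}). Thus $\A=\kD$ and $U$ are subalgebras of $\HCM$, the map $a\ot u\mapsto au$ is a bijection $\A\ot U\to\HCM$, and
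\begin{equation}\label{smash}
ua=(u_\one\tr a)\,u_\two .
\end{equation}
In particular $[X,a]=X\tr a$ and $[Y,a]=Y\tr a$.

\begin{lemma}\label{ishopf}
The formulae (\ref{hopf}) make $\HCM$ a Hopf algebra. Moreover $\A$ is a Hopf subalgebra, and $\D U\subseteq U\ot\HCM$.
\end{lemma}
\begin{prf}
Suppose that elements $\xi,\eta,d$ of an algebra $B$ satisfy $[\eta,\xi]=\xi$ and $[\eta,d]=d$, and that $d$ lies in a commutative subalgebra $C$ with $[\xi,C]\subseteq C$. The elements $d_n=(\mathrm{ad}\,\xi)^{n-1}d$ lie in $C$, so they commute, and $[\eta,d_n]=nd_n$ because $\mathrm{ad}\,\eta$ is a derivation. Hence $(X,Y,\delta_1)\mapsto(\xi,\eta,d)$ defines an algebra map $\HCM\to B$ taking $\A$ into $C$.

Apply this to the values of $\D$, $\e$ and $S$ in (\ref{hopf}), taking $(B,C)$ to be $(\HCM\ot\HCM,\A\ot\A)$, $(k,k)$ and $(\HCM^{\mathrm{op}},\A)$ respectively. The two relations involving $\eta$ are immediate. The condition $[\xi,C]\subseteq C$ holds because, for $a,b\in\A$,
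\begin{equation}\label{adX}
[\D X,a\ot b]=(X\tr a)\ot b+a\ot(X\tr b)+(Y\tr a)\ot\delta_1b
\end{equation}
and $[a,SX]=X\tr a-(Y\tr a)\delta_1$. So $\D$ and $\e$ are algebra maps, $S$ is an anti-algebra map, $\D\A\subseteq\A\ot\A$ and $S\A\subseteq\A$.

The elements satisfying the coassociativity, counit and antipode axioms therefore form a subalgebra. It contains the entries of the matrix
\[
M=\begin{pmatrix}1&Y&X\\0&1&\delta_1\\0&0&1\end{pmatrix}
\]
(used in \cite{hm} for a quotient of $\HCM$), since (\ref{hopf}) says that $\D M_{ij}=\sum_lM_{il}\ot M_{lj}$, $\e(M)=I$ and $S(M)=M^{-1}$. So the axioms hold everywhere. Finally, $\D X$ and $\D Y$ lie in the subalgebra $U\ot\HCM$.
\end{prf}

\subsection{The commutative Hopf subalgebra $\kD$}

The generators $t_n$ of \cite[Proposition 2.6]{hm} are the coefficients of the series $f=\sum_{n\geq1}t_nx^n\in\A[[x]]$ determined by
\[
f'=\exp L,\qquad L=\sum_{n\geq1}\delta_n\frac{x^n}{n!},
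\]
where a prime denotes $d/dx$. Thus $t_1=1$ and $2t_2=\delta_1$. Linear maps are applied to series coefficientwise.

\begin{lemma}\label{fdb}
$\A$ is the polynomial algebra on $t_2,t_3,\ldots$, with $\e(t_n)=0$ for $n\geq2$. For $n\geq1$,
\begin{gather}
X\tr t_n=(n+1)t_{n+1}-2t_2t_n,\qquad Y\tr t_n=(n-1)t_n,\label{action}\\
\D t_n=\sum_{m=1}^n t_m\ot\sum_{i_1+\cdots+i_m=n}t_{i_1}\cdots t_{i_m}.\label{faa}
\end{gather}
Thus $\A$ is the Fa\`a di Bruno Hopf algebra.
\end{lemma}
\begin{prf}
Give $\delta_j$ weight $j$. For $n\geq1$, the coefficient $(n+1)t_{n+1}$ of $x^n$ in $\exp L$ is homogeneous of weight $n$, and equals $\delta_n/n!$ plus a polynomial in $\delta_1,\ldots,\delta_{n-1}$. This gives the first sentence and the formula for $Y$. Since $X\tr L=L'-\delta_1$, we have $X\tr f'=f''-\delta_1f'$. Integrating from $0$ gives
\begin{equation}\label{ode}
X\tr f+\delta_1f=f'-1,
\end{equation}
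which is the formula for $X$.

Define an operator on $\A\ot\A$ by $Tc=[\D X,c]+(\D\delta_1)c$. Applying $\D$ to $[X,t_n]+\delta_1t_n=(n+1)t_{n+1}$ shows that the elements $c_n=\D t_n$ solve the recursion
\[
c_1=1\ot1,\qquad (n+1)c_{n+1}=Tc_n ,
\]
which has a unique solution. The right-hand side of (\ref{faa}) is the coefficient of $x^n$ in $g=\sum_{m\geq1}t_m\ot f^m$. By (\ref{adX}), (\ref{action}) and (\ref{ode}),
\begin{align*}
T(t_m\ot f^m)&=(X\tr t_m+\delta_1t_m)\ot f^m+m\,t_m\ot f^{m-1}(X\tr f+\delta_1f)\\
&=(m+1)t_{m+1}\ot f^m-m\,t_m\ot f^{m-1}+(t_m\ot f^m)' .
\end{align*}
The sum over $m$ telescopes to $Tg=g'-1\ot1$. The coefficient of $x$ in $g$ is $1\ot1$, so the coefficients of $g$ solve the same recursion.
\end{prf}

The order of the tensor factors in (\ref{faa}) needs a comment. Definition 2.5 of \cite{hm} displays the opposite order, which is the one for the left-handed algebra of the Appendix. The two orders first differ at $t_4$. Since $\kD$ is defined in \cite{hm} as a Hopf subalgebra of $\HCM$, Lemma \ref{fdb} shows that (\ref{faa}) is the order to be used with (\ref{action}). The abstract Hopf algebra is the same either way, because the generators $S(t_n)$ have the coproduct in the opposite order.

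\section{Bicrossproduct structure of the Connes-Moscovici Hopf algebra}

We construct the coaction from two projections of $\HCM$, prove the theorem, and then compare the result with the factorisation of $\mathrm{Diff}^+(\mathbb{R})$.

\subsection{The bicrossproduct $\kD\lrbicross\Ub$}

The coproduct $\D$ of $\HCM$ does not restrict to $\D_0$ on $U$. For $u\in U$ we therefore write $\D u=u_{[1]}\ot u_{[2]}$, with $u_{[1]}\in U$, and keep round brackets for $\D_0u$. Define linear maps
\[
p:\HCM\to\A,\quad p(au)=a\,\e(u),\qquad\qquad
\pi:\HCM\to U,\quad \pi(au)=\e(a)\,u .
\]
The definition of $p$ and (\ref{smash}) give, for $a\in\A$, $u\in U$ and $h,h'\in\HCM$,
\begin{equation}\label{p}
\e p=\e,\qquad p(ah)=a\,p(h),\qquad p(ua)=u\tr a,\qquad p(hh')=p(h\,p(h')).
\end{equation}
For the last of these, take $h'=au$: both sides are $p(ha)\e(u)$.

The map $\pi$ is the algebra map that fixes $X$ and $Y$ and kills every $\delta_n$. So $(\id\ot\pi)\D$ and $\D_0$ are algebra maps on $U$, and they agree on $X$ and $Y$. We define the coaction by using $p$ in place of $\pi$:
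\begin{equation}\label{two}
\D_0u=(\id\ot\pi)\D u,\qquad \D_Ru:=(\id\ot p)\D u\in U\ot\A .
\end{equation}

\begin{lemma}\label{key}
For all $a\in\A$ and $u\in U$,
\begin{align}
(p\ot p)\D(au)&=\e(u)\,\D a,\label{pp}\\
(p\ot\pi)\D(au)&=a\ot u,\label{ppi}\\
(\pi\ot p)\D(au)&=(1\ot a)\,\D_Ru.\label{pip}
\end{align}
\end{lemma}
\begin{prf}
In $\D(au)=a_\one u_{[1]}\ot a_\two u_{[2]}$ we have $a_\one,a_\two\in\A$ and $u_{[1]}\in U$, by Lemma \ref{ishopf}. The counit axiom then gives
\[
(p\ot\id)\D(au)=a_\one\ot a_\two u,\qquad (\pi\ot\id)\D(au)=u_{[1]}\ot a\,u_{[2]} .
\]
Now apply $p$ or $\pi$ to the second factor.
\end{prf}

\begin{lemma}\label{coaction}
The map $\D_R$ makes $U$ a right $\A$-comodule coalgebra, and
\begin{equation}\label{master}
\D u={u_\one}^\ob\ot{u_\one}^\tb\,u_\two\qquad(u\in U).
\end{equation}
\end{lemma}
\begin{prf}
By (\ref{two}) and the coassociativity of $\D$,
\[
(\D_R\ot\id)\D_0u=u_{[1]}\ot(p\ot\pi)\D u_{[2]} .
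\]
By (\ref{ppi}), $(p\ot\pi)\D$ is inverse to multiplication. Multiplying the last two tensor factors therefore gives (\ref{master}).

The map $\D$ makes $U$ a right $\HCM$-comodule, and $p$ is a coalgebra map by (\ref{pp}) and $\e p=\e$. Hence $\D_R=(\id\ot p)\D$ is a right coaction of $\A$. The first identity in (\ref{cc}) is $\e(u^\ob)u^\tb=p(u)=\e(u)1$. For the second, coassociativity, (\ref{master}) and (\ref{pip}) give in turn
\begin{align*}
(\D_0\ot\id)\D_Ru&=u_{[1]}\ot(\pi\ot p)\D u_{[2]}
={u_\one}^\ob\ot(\pi\ot p)\D({u_\one}^\tb u_\two)\\
&={u_\one}^\ob\ot{u_\two}^\ob\ot{u_\one}^\tb\,{u_\two}^\tb .
\end{align*}
\end{prf}

\begin{thm}\label{main} {\rm(Hadfield and Majid \cite{hm})}
The formulae (\ref{action}) make $\kD$ a left $\Ub$-module algebra. The formulae
\begin{equation}\label{gens}
\D_RX=X\ot1+Y\ot2t_2,\qquad \D_RY=Y\ot1
\end{equation}
extend uniquely, by condition 2 of Definition \ref{bicross}, to a coaction making $\Ub$ a right $\kD$-comodule coalgebra. The action and coaction are compatible, and
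\[
\kD\lrbicross\Ub\longrightarrow\HCM,\qquad a\ot u\longmapsto au,
\]
is an isomorphism of Hopf algebras.
\end{thm}
\begin{prf}
Lemma \ref{fdb} identifies the action, and Lemma \ref{coaction} supplies the comodule coalgebra structure. Applying $\id\ot p$ to $\D X$ and $\D Y$ gives (\ref{gens}). Condition 2 determines $\D_R$ from these values, so uniqueness is clear. We verify the three conditions, using (\ref{p}) throughout.

For condition 1, $\e(u\tr a)=\e p(ua)=\e(u)\e(a)$. Since $p$ is a coalgebra map, (\ref{master}) gives
\[
\D(u\tr a)=(p\ot p)(\D u\,\D a)=({u_\one}^\ob\tr a_\one)\ot{u_\one}^\tb(u_\two\tr a_\two).
\]
For condition 2, $\D_R1=1\ot1$, and by (\ref{master}) again
\begin{align*}
\D_R(uv)&=(\id\ot p)(\D u\,\D v)=(\id\ot p)(\D u\,\D_Rv)\\
&={u_\one}^\ob v^\ob\ot{u_\one}^\tb(u_\two\tr v^\tb).
\end{align*}
Condition 3 holds because $\D_0$ is cocommutative and $\A$ is commutative.

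We already know that $a\ot u\mapsto au$ is an algebra isomorphism for the product (\ref{prod}). It preserves counits, and by (\ref{master})
\[
\D(au)=a_\one{u_\one}^\ob\ot a_\two{u_\one}^\tb u_\two ,
\]
which is the image of (\ref{coprod}). It is therefore an isomorphism of bialgebras, and hence of Hopf algebras.
\end{prf}

\subsection{Relation to group factorisation}

This subsection is not needed for the proof. It recalls from \cite{cm,hm} why the bicrossproduct belongs to the factorisation $\mathrm{B}_+\bowtie\mathrm{D}_0$. Take $k=\mathbb{R}$, and regard $t_n$ as the function $\phi\mapsto\phi^{(n)}(0)/n!$ on $\mathrm{D}_0$. Then $f$ evaluates to the Taylor series of $\phi$, and (\ref{faa}) says that $(\D t_n)(\phi,\psi)=t_n(\phi\circ\psi)$.

Write $(\alpha,\beta)$ for the map $x\mapsto\alpha x+\beta$. The composite $\phi\circ(\alpha,\beta)$ is the product of the two factors
\[
(\alpha\phi'(\beta),\phi(\beta))\in\mathrm{B}_+,\qquad
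\Big(x\mapsto\frac{\phi(\alpha x+\beta)-\phi(\beta)}{\alpha\phi'(\beta)}\Big)\in\mathrm{D}_0 .
\]
Differentiate at $(\alpha,\beta)=(1,0)$ along $X=\partial_\beta$ and $Y=\partial_\alpha$. The first factor gives $X+\phi''(0)Y$ and $Y$, which is the coaction (\ref{gens}). The second gives $\phi'-1-\phi''(0)\phi$ and $x\phi'-\phi$, which is the action (\ref{action}).

\section{Appendix: The left-handed Hopf algebra $\Hleft$}

The Hopf algebra $\Hleft$ of \cite{cm} is $\HCM$ with the opposite coproduct. Its decomposition, stated in the appendix of \cite{hm}, follows by reflection. A right-left bicrossproduct $\rlbicross$ is defined by the mirror image of Definition \ref{bicross}, in which the order of all products and tensor factors is reversed.

\begin{cor}
$\Hleft\cong\Ub\rlbicross\kD^{\mathrm{cop}}$, with right action and left coaction given by
\begin{gather*}
t_n\tl X=2t_2t_n-(n+1)t_{n+1},\qquad t_n\tl Y=(1-n)t_n,\\
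\D_LX=1\ot X+2t_2\ot Y,\qquad \D_LY=1\ot Y .
\end{gather*}
\end{cor}
\begin{prf}
Reversing both the product and the coproduct in Theorem \ref{main} gives $\HCM^{\mathrm{op,cop}}\cong U^{\mathrm{op}}\rlbicross\A^{\mathrm{cop}}$. By (\ref{rel}) and (\ref{hopf}), the assignment $X\mapsto-X$, $Y\mapsto-Y$, $\delta_n\mapsto\delta_n$ defines an algebra anti-automorphism of $\HCM$ that commutes with $\D$. It is thus an isomorphism $\HCM^{\mathrm{op,cop}}\to\Hleft$, which fixes $\A$ and identifies $U^{\mathrm{op}}$ with $U$. Transporting (\ref{action}) and (\ref{gens}) along it gives the stated formulae.
\end{prf}

\end{document}
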